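\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Cercignani--Lampis boundary by a single reflection]
{Local well-posedness of the Boltzmann equation with Cercignani--Lampis
boundary by a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cercignani--Lampis law models the scattering of a dilute gas at a wall.
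H.~Chen proved that the Boltzmann equation with this boundary condition is
locally well posed in a Gaussian-weighted $L^\infty$ space, by estimating long
sequences of reflections. We give a short proof that follows one reflection
only. An algebraic identity bounds the weighted scattering kernel by a diffuse
kernel, and a weight taking two values then makes the boundary term a
contraction. The argument also removes the restriction on the variation of the
wall temperature, and it applies to every bounded $C^1$ domain.
\end{abstract}

\maketitle

\section{Introduction}

We study a dilute gas in a bounded domain $\Omega\subset\R^3$. Its density
$F(t,x,v)$ in phase space obeys the Boltzmann equation
\begin{equation}\label{boltzmann}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
where
\[
Q(F,G)(v)=\iint_{\R^3\times\mathbb S^2}B(v-u,\omega)
\big[F(u')G(v')-F(u)G(v)\big]\,d\omega\,du .
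\]
The velocities $u'=u-[(u-v)\cdot\omega]\omega$ and
$v'=v+[(u-v)\cdot\omega]\omega$ satisfy
\begin{equation}\label{energy}
|u'|^2+|v'|^2=|u|^2+|v|^2 .
\end{equation}
Throughout the paper we fix a cutoff kernel
\[
B(v-u,\omega)=|v-u|^{\mathcal K}\,q_0\Big(\frac{v-u}{|v-u|}\cdot\omega\Big),
\qquad -3<\mathcal K\le1,\qquad 0\le q_0\le C .
\]

For $x\in\partial\Omega$ let $n(x)$ be the outward unit normal, and write
$v_\perp=v\cdot n(x)$ and $v_\parallel=v-v_\perp n(x)$. The outgoing and
incoming sets are
$\gamma_\pm=\{(x,v)\in\partial\Omega\times\R^3:\pm v_\perp>0\}$. At the wall
we impose
\[
|v_\perp|\,F(t,x,v)=\int_{u_\perp>0}R(u\to v;x)\,F(t,x,u)\,u_\perp\,du
\qquad\text{on }\gamma_-,
\]
with the kernel of Cercignani and Lampis \cite{CL,CIP} (C-L for short). It is
$R(u\to v;x)=|v_\perp|\,k(x,u,v)$, where
\begin{equation}\label{kernel}
\begin{split}
k(x,u,v)={}&\frac{1}{2\pi T_w(x)^2\,r_\perp r_\parallel(2-r_\parallel)}\;
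I_0\Big(\frac{\sqrt{1-r_\perp}\,v_\perp u_\perp}{T_w(x)\,r_\perp}\Big)\\
&\times\exp\Big(-\frac1{2T_w(x)}\Big[
\frac{v_\perp^2+(1-r_\perp)u_\perp^2}{r_\perp}
+\frac{|v_\parallel-(1-r_\parallel)u_\parallel|^2}{r_\parallel(2-r_\parallel)}
\Big]\Big).
\end{split}
\end{equation}
Here $T_w$ is the temperature of the wall, $r_\perp$ and $r_\parallel$ are the
accommodation coefficients, and
$I_0(y)=\pi^{-1}\int_0^\pi e^{y\cos\phi}\,d\phi$. After dividing by
$|v_\perp|$, the boundary condition reads
\begin{equation}\label{bc}
F=\cR F\ \text{ on }\gamma_-,\qquad
\cR F(t,x,v):=\int_{u_\perp>0}k(x,u,v)\,F(t,x,u)\,u_\perp\,du .
\end{equation}
Note that $\cR F$ is defined for every $v\in\R^3$, grazing velocities included.

\begin{remark}
The choice $r_\perp=r_\parallel=1$ is diffuse reflection. Specular and
bounce-back reflection are the singular limits
$(r_\perp,r_\parallel)\to(0,0)$ and $(r_\perp,r_\parallel)\to(0,2)$.
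\end{remark}

The $L^\infty$ theory for diffuse reflection was developed by Guo \cite{G} by
means of stochastic cycles. Chen \cite{Chen} extended that method to the C-L
kernel and obtained the local well-posedness theorem that we reprove here.
Cycles are also the basis of the later results for the
Vlasov--Poisson--Boltzmann system \cite{CKL} and of the regularity theory in
convex domains \cite{Chen2}. For the collisionless gas, Bernou \cite{B} treated
the C-L condition with variable wall temperature in $L^1$.

\subsection{Main result}

We assume that $T_w$ is a Borel function and that
\begin{equation}\label{assumptions}
0<T_m\le T_w(x)\le T_M<\infty,\qquad 0<r_\perp\le1,\qquad 0<r_\parallel<2 .
\end{equation}
As in \cite{Chen}, put $\mu=e^{-|v|^2/(2T_M)}$, $w_\theta=e^{\theta|v|^2}$ and
$F=\sqrt\mu f$.

Solutions are defined along characteristics. For
$(x,v)\in\overline\Omega\times\R^3$ let
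\[
\tb(x,v)=\inf\{s>0:x-sv\notin\Omega\}\in[0,\infty],
\]
and let $\xb=x-\tb v\in\partial\Omega$ when $\tb<\infty$. The function $\tb$ is
Borel. It is positive on $\Omega\times\R^3$ and on $\gamma_+$, and it vanishes
on $\gamma_-$. Extend $F_0$ by zero to $\partial\Omega\times\R^3$. On
$D_\tau=[0,\tau]\times\overline\Omega\times\R^3$ define
\begin{align*}
\cS F_0(t,x,v)&=\one_{\{t<\tb\}}\,F_0(x-tv,v),\\
\cB F(t,x,v)&=\one_{\{t\ge\tb\}}\,\cR F(t-\tb,\xb,v),\\
\cQ(F,G)(t,x,v)&=\int_0^{\min\{t,\tb\}}Q(F,G)(t-s,x-sv,v)\,ds .
\end{align*}

\begin{definition}\label{def:solution}
A solution of \eqref{boltzmann}, \eqref{bc} on $[0,\tau]$ is a Borel function
$F$ on $D_\tau$ such that $|F|\le Ce^{-\alpha|v|^2}$ for some $C,\alpha>0$, and
\begin{equation}\label{mild}
F=\cS F_0+\cB F+\cQ(F,F)\qquad\text{on }D_\tau .
\end{equation}
\end{definition}

On $\gamma_-$ the identity \eqref{mild} is exactly \eqref{bc}. In Sections 1
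and 2 functions are Borel and $\|\cdot\|_\infty$ is the supremum. A datum
defined almost everywhere is covered by setting it to zero on a null set.
Corollary~\ref{cor:weak} in the appendix shows that this choice does not matter,
and that existence and uniqueness hold equally for weak solutions.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be bounded and $C^1$. Assume \eqref{assumptions}, and
let $|\theta|<\frac1{4T_M}$. There are positive constants $t_0,c_0,C_\infty$,
depending only on $r_\perp,r_\parallel,\theta,T_m,T_M,\Omega$ and the fixed
kernel $B$, with the following property. Let $M>0$ and
\[
t_\infty=\min\{t_0,\;c_0M^{-2}\}.
\]
If $F_0=\sqrt\mu f_0\ge0$ and $\|w_\theta f_0\|_\infty\le M$, then
\eqref{boltzmann}, \eqref{bc} has exactly one solution $F=\sqrt\mu f$ on
$[0,t_\infty]$. This solution is nonnegative, and
\begin{equation}\label{bound}
\sup_{0\le t\le t_\infty}\|w_\theta e^{-|v|^2t}f(t)\|_\infty
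\le C_\infty\|w_\theta f_0\|_\infty .
\end{equation}
If $\tilde f_0$ is a second datum satisfying the same hypotheses, with solution
$\tilde f$, then
\begin{equation}\label{stability}
\sup_{0\le t\le t_\infty}\|w_\theta e^{-|v|^2t}(f-\tilde f)(t)\|_\infty
\le C_\infty\|w_\theta(f_0-\tilde f_0)\|_\infty .
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 1]{Chen}. That theorem assumes in
addition that $\Omega$ is $C^2$, that $\theta>0$, and that
\begin{equation}\label{old}
\frac{\min T_w}{T_M}>\max\Big(\frac{1-r_\parallel}{2-r_\parallel},\,
\frac{\sqrt{1-r_\perp}-(1-r_\perp)}{r_\perp}\Big).
\end{equation}
Condition \eqref{old} implies $\min T_w>0$, which is all that we need. The
results of \cite{Chen} on steady states near diffuse reflection rest on a
separate perturbation argument, and we do not discuss them.
\end{remark}

\subsection{Difficulty and proof strategy}

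Set
\[
\beta=\theta+\frac1{4T_M}\in\Big(0,\frac1{2T_M}\Big),\qquad\text{so that}\qquad
w_\theta e^{-|v|^2t}f=e^{(\beta-t)|v|^2}F .
\]
With this weight the operator $\cR$ need not have norm less than one, so the
equation \eqref{mild} does not close directly. In \cite{Chen} the boundary
condition is iterated a large number of times. The resulting multiple integral
does not factor, because each reflected velocity depends on the previous one.
It is estimated by an induction on effective temperatures, and a combinatorial
argument shows that long cycles contribute little. Condition \eqref{old} is
used in that last step.

We avoid the iteration by two observations. First, the dependence on the
previous velocity can be discarded at the cost of a constant. Because
$0<\beta<\frac1{2T_M}$, we have the pointwise bound
\[
k(x,u,v)\,e^{\beta(|v|^2-|u|^2)}\le C_0\,e^{-c|u|^2}e^{-c|v|^2},
\]
and the right side has the product form of a diffuse kernel.

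Second, the size of $C_0$ does not matter for short times. A particle that hits
the wall at time $t$ has either come straight from the initial datum, or has
already touched the wall during $[0,t]$. Particles of the second kind are nearly
grazing or very fast, so they carry a small part of the flux. We therefore allow
$F$ to be $A$ times larger where $t\ge\tb$ than where $t<\tb$. Taking $A$ large
controls the first kind, and taking $t$ small controls the second. In this norm
$\cB$ is a contraction, and Banach's fixed point theorem applies to
\eqref{mild}.

Several ingredients have precedents. For linear transport in $L^p$ with
$p<\infty$, Lods \cite{L} showed that a boundary operator need only be
contractive on velocities with a short time of flight. Our second observation
is a version of this principle in a weighted $L^\infty$ space. Absorbing a ratio
of Gaussian weights into a definite quadratic form is familiar from the
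estimates for the linearized collision kernel in \cite{G}. For the C-L kernel,
a gain of Gaussian decay appears in integrated form in \cite{Chen}. The use of
a weight that decreases in time to control $Q$ is classical, and we take it in
the form used in \cite{Chen}. What we add is the pointwise bound on $k$ and its
combination with the two-valued weight. No lemma from these papers is used.

\subsection{Outline}

Section 2 contains the whole proof of Theorem~\ref{thm:main}. The appendix
compares Definition~\ref{def:solution} with the weak formulation.

\section{Local well-posedness}

Fix $0<\beta<\frac1{2T_M}$. Given $A\ge1$ and $\tau>0$, let $X_\tau$ be the
Banach space of Borel functions on $D_\tau$ with finite norm
\begin{equation}\label{norm}
\|F\|=\sup_{D_\tau}\frac{e^{(\beta-t)|v|^2}|F(t,x,v)|}{\psi(t,x,v)},
\qquad
\psi(t,x,v)=\begin{cases}1,&t<\tb(x,v),\\ A,&t\ge\tb(x,v).\end{cases}
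\end{equation}
The theorem will follow from three estimates in this norm.

\begin{proposition}\label{prop:main}
There are constants $A\ge1$, $C_Q>0$ and $0<t_0\le\min\{1,\beta/2\}$, depending
only on $\beta,r_\perp,r_\parallel,T_m,T_M,\Omega$ and $B$, such that for
$0<\tau\le t_0$ and $F,G\in X_\tau$,
\begin{align}
\|\cS F_0\|&\le\|e^{\beta|v|^2}F_0\|_\infty,\label{est:S}\\
\|\cB F\|&\le\tfrac12\|F\|,\label{est:B}\\
\|\cQ(F,G)\|&\le C_Q\sqrt\tau\,\|F\|\,\|G\|.\label{est:Q}
\end{align}
\end{proposition}

We need one lemma on the kernel and one on the domain.

\begin{lemma}\label{lem:kernel}
There are $C_0,c>0$, depending only on $\beta,r_\perp,r_\parallel,T_m,T_M$, such
that for all $\alpha\in[\beta/2,\beta]$, $x\in\partial\Omega$ and $u,v\in\R^3$,
\begin{equation}\label{domination}
0\le k(x,u,v)\,e^{\alpha(|v|^2-|u|^2)}\le C_0\,e^{-c(|u|^2+|v|^2)} .
\end{equation}
\end{lemma}

\begin{proof}
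For $|a|<1$ and vectors $p,q$ of the same dimension, put
$E_a(p,q)=\frac{|p-aq|^2}{1-a^2}$. Expanding the squares gives
\begin{align}
E_a(p,q)-E_a(q,p)&=|p|^2-|q|^2,\label{difference}\\
E_a(p,q)+E_a(q,p)&=\frac{(1+a^2)(|p|^2+|q|^2)-4a\,p\cdot q}{1-a^2}
\ge\frac{1-|a|}{1+|a|}\,(|p|^2+|q|^2).\label{sum}
\end{align}
Take $a=\sqrt{1-r_\perp}$ and $b=1-r_\parallel$. Then $1-a^2=r_\perp$ and
$1-b^2=r_\parallel(2-r_\parallel)$, and $\lambda:=\max\{a,|b|\}<1$ by
\eqref{assumptions}. Define
\[
E(v,u)=E_a(|v_\perp|,|u_\perp|)+E_b(v_\parallel,u_\parallel)\ge0 .
\]
Inserting $0<I_0(y)\le e^{|y|}$ into \eqref{kernel} completes the square in the
normal variables, so
\[
0\le k(x,u,v)\le C_0\,e^{-E(v,u)/(2T_M)},\qquad
C_0=\frac1{2\pi T_m^2\,r_\perp r_\parallel(2-r_\parallel)} .
\]
By \eqref{difference} we have $|v|^2-|u|^2=E(v,u)-E(u,v)$. Hence, by
\eqref{sum},
\[
\frac{E(v,u)}{2T_M}-\alpha(|v|^2-|u|^2)
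=\Big(\frac1{2T_M}-\alpha\Big)E(v,u)+\alpha E(u,v)\ge c\,(|u|^2+|v|^2),
\]
where $c=\frac{1-\lambda}{1+\lambda}
\min\big\{\frac1{2T_M}-\beta,\frac\beta2\big\}$.
\end{proof}

\begin{lemma}\label{lem:short}
For every $c>0$,
\[
\varepsilon(\tau):=\sup_{x\in\partial\Omega}
\int_{u_\perp>0}\one_{\{\tb(x,u)\le\tau\}}\,u_\perp e^{-c|u|^2}\,du
\longrightarrow0\qquad\text{as }\tau\downarrow0 .
\]
\end{lemma}

\begin{proof}
For $\rho>0$ let
\[
m(\rho)=\sup\Big\{\frac{|n(x)\cdot(x-y)|}{|x-y|}:
x,y\in\partial\Omega,\ 0<|x-y|\le\rho\Big\}\le1 .
\]
The boundary is covered by finitely many graphs of functions with uniformly
continuous gradients. The mean value theorem therefore gives $m(\rho)\to0$ as
$\rho\downarrow0$. Suppose that $u_\perp>0$ and $\tb(x,u)\le\tau$. Then
$x-\xb=\tb u$ is a nonzero chord of length at most $\tau|u|$, and so
$u_\perp\le|u|\,m(\tau|u|)$. Consequently
\[
\varepsilon(\tau)\le\int_{\R^3}|u|\,m(\tau|u|)\,e^{-c|u|^2}\,du ,
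\]
which tends to zero by dominated convergence.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:main}}]
Let $C_0$ and $c$ be given by Lemma~\ref{lem:kernel}, and let
$\kappa=\int_{u_3>0}u_3e^{-c|u|^2}du=\frac\pi{2c^2}$. Using
Lemma~\ref{lem:short}, choose $A$ and $0<t_0\le\min\{1,\beta/2\}$ so that
\begin{equation}\label{choice}
A=\max\{1,4C_0\kappa\},\qquad C_0\,\varepsilon(t_0)\le\tfrac14 .
\end{equation}
Then $\beta-s\in[\beta/2,\beta]$ for $0\le s\le\tau\le t_0$. The estimate
\eqref{est:S} is immediate from $\psi\ge1$ and $\beta-t\le\beta$.

\smallskip
\textbf{Step 1: the boundary term.}
Let $s\in[0,\tau]$, $y\in\partial\Omega$ and $v\in\R^3$. We use
\eqref{domination} with $\alpha=\beta-s$, together with
$\psi(s,y,u)\le1+A\one_{\{\tb(y,u)\le t_0\}}$, and obtain
\begin{align*}
e^{(\beta-s)|v|^2}|\cR F(s,y,v)|
&\le C_0\|F\|\int_{u_\perp>0}\psi(s,y,u)\,u_\perp e^{-c|u|^2}\,du\\
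&\le C_0\big(\kappa+A\varepsilon(t_0)\big)\|F\|\le\frac A2\|F\| .
\end{align*}
If $t<\tb(x,v)$, then $\cB F(t,x,v)=0$. If $t\ge\tb(x,v)$, then
$\psi(t,x,v)=A$, and we apply the last bound with $y=\xb$ and $s=t-\tb\le t$.
This proves \eqref{est:B}.

\smallskip
\textbf{Step 2: the collision term.}
At time $s$ we have $|F|\le A\|F\|e^{-(\beta-s)|v|^2}$, and likewise for $G$. By
\eqref{energy}, the gain and loss terms obey the same bound, and
\begin{equation}\label{Qpointwise}
\begin{split}
|Q(F,G)(s,x,v)|&\le2A^2\|F\|\|G\|\,e^{-(\beta-s)|v|^2}
\iint B(v-u,\omega)\,e^{-\beta|u|^2/2}\,d\omega\,du\\
&\le C_1A^2\|F\|\|G\|\,(1+|v|)\,e^{-(\beta-s)|v|^2},
\end{split}
\end{equation}
with $C_1=C_1(\beta,B)$. The second line uses
$|z|^{\mathcal K}\le|z|^{\mathcal K}\one_{\{|z|\le1\}}+|z|$ and
$\mathcal K>-3$. Therefore
\[
e^{(\beta-t)|v|^2}|\cQ(F,G)(t,x,v)|
\le C_1A^2\|F\|\|G\|\,(1+|v|)\int_0^te^{-s|v|^2}\,ds .
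\]
The last integral is at most $\min\{t,|v|^{-2}\}$, hence at most
$\sqrt t/|v|$. Its product with $1+|v|$ is thus at most
$t+\sqrt t\le2\sqrt\tau$. Since $\psi\ge1$, we get \eqref{est:Q} with
$C_Q=2C_1A^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Take $\beta=\theta+\frac1{4T_M}$, so that
$\|e^{\beta|v|^2}F_0\|_\infty=\|w_\theta f_0\|_\infty\le M$. With the constants
of Proposition~\ref{prop:main}, set $c_0=(32C_Q)^{-2}$ and $C_\infty=4A$. We
work in $X_{t_\infty}$, where $C_Q\sqrt{t_\infty}\le\frac1{32M}$.

\smallskip
$\bullet$ \textit{Existence.}
Write $F^+=\max\{F,0\}$, and define
\[
\Phi(F)=\cS F_0+\cB F^++\cQ(F^+,F^+).
\]
Taking the positive part increases neither norms nor distances. If
$\|F\|,\|G\|\le4M$, then Proposition~\ref{prop:main} and the bilinearity of
$\cQ$ give
\begin{align*}
\|\Phi(F)\|&\le M+2M+\frac{16M^2}{32M}\le4M,\\
\|\Phi(F)-\Phi(G)\|&\le\Big(\frac12+\frac{8M}{32M}\Big)\|F-G\|
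=\frac34\|F-G\| .
\end{align*}
Hence $\Phi$ has a fixed point $F$ with $\|F\|\le4M$. It solves \eqref{mild}
once we know that $F\ge0$.

\smallskip
$\bullet$ \textit{Positivity.}
Fix $(t,x,v)$ and put $\sigma=\min\{t,\tb(x,v)\}$. For $0\le s\le\sigma$ let
\[
h(s)=(\cS F_0+\cB F^+)(t,x,v)+\int_s^\sigma Q(F^+,F^+)(t-r,x-rv,v)\,dr .
\]
Then $h$ is continuous, $h(0)=F(t,x,v)$ and $h(\sigma)\ge0$. For $0<s<\sigma$ we
have $\tb(x-sv,v)=\tb(x,v)-s$, with the same exit point. So $F=\Phi(F)$ gives
$h(s)=F(t-s,x-sv,v)$. Suppose that $h(0)<0$, and let $s_0$ be the first zero of
$h$. For $0<r<s_0$ we have $F^+(t-r,x-rv,v)=0$, so the loss term vanishes there
and the integrand is nonnegative. Thus $h(0)\ge h(s_0)=0$, a contradiction.

\smallskip
$\bullet$ \textit{Stability.}
Let $F$ and $\tilde F$ be the solutions just constructed from $F_0$ and
$\tilde F_0$. Their difference $H=F-\tilde F$ satisfies
\begin{equation}\label{differenceeq}
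H=\cS(F_0-\tilde F_0)+\cB H+\cQ(H,F)+\cQ(\tilde F,H).
\end{equation}
Hence $\|H\|\le\|w_\theta(f_0-\tilde f_0)\|_\infty+\frac34\|H\|$. Since
$\psi\le A$, this gives \eqref{stability}. The choice $\tilde F_0=0$, for which
$\tilde F=0$, gives \eqref{bound}.

\smallskip
$\bullet$ \textit{Uniqueness.}
Let $F$ and $\tilde F$ be any two solutions on $[0,t_\infty]$ with the same
datum. Choose $M'$ and $0<\beta'<\frac1{2T_M}$ such that
$|F|,|\tilde F|\le M'e^{-\beta'|v|^2}$. We use Proposition~\ref{prop:main} with
$\beta'$ in place of $\beta$, and denote its constants by $t_0'$ and $C_Q'$.
Divide $[0,t_\infty]$ into intervals of equal length $\tau\le t_0'$, with
$C_Q'M'\sqrt\tau\le\frac18$. The difference $H$ satisfies \eqref{differenceeq}
without the first term. On $[0,\tau]$ this gives $\|H\|\le\frac34\|H\|$, so
$H=0$ there.

Suppose that $H=0$ up to time $j\tau$. Then the terms of \eqref{differenceeq}
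that involve earlier times vanish, so the translates of $H,F,\tilde F$ by
$j\tau$ in time satisfy the same identity on $[0,\tau]$. The translates of $F$
and $\tilde F$ still have norm at most $M'$. Thus $H=0$ up to time $(j+1)\tau$,
and by induction $H=0$ on $[0,t_\infty]$.
\end{proof}

\begin{remark}
The boundary kernel entered only through \eqref{domination}. The theorem
therefore holds for every Borel kernel with this property for all
$0<\beta<\frac1{2T_M}$. For example, $(r_\perp,r_\parallel)$ may be a Borel
function of $x$ with values in a compact subset of $(0,1]\times(0,2)$.
\end{remark}

\section{Appendix}

We check that the choice of solution concept is immaterial. This is standard
linear transport theory (compare \cite{BP,CIP}) and has nothing to do with the
C-L kernel. We include the argument because $\Omega$ is only $C^1$.

Equip $\cO=(0,\tau)\times\Omega\times\R^3$ with Lebesgue measure, and
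$\Sigma_\pm=(0,\tau)\times\gamma_\pm$ with $|v_\perp|\,dt\,dS(x)\,dv$. Let
$F_0$, $g$, $q$ be bounded Borel initial, incoming and source data. Let $G$ be
a bounded Borel function on $\cO\cup\Sigma_+$, whose values on $\Sigma_+$ play
the role of the outgoing trace. The weak form of the inflow problem is
\begin{equation}\label{green}
\int_{\cO}\big[G\,(\partial_t+v\cdot\nabla_x)\varphi+q\varphi\big]
+\int_{\Omega\times\R^3}F_0\,\varphi|_{t=0}
=\int_{\Sigma_+}G\varphi-\int_{\Sigma_-}g\varphi
\end{equation}
for all $\varphi\in C_c^1([0,\tau)\times\R^6)$.

\begin{lemma}\label{lem:transport}
Extend $g$ to $[0,\tau]\times\partial\Omega\times\R^3$ as an arbitrary bounded
Borel function. Then \eqref{green} holds if and only if, almost everywhere on
$\cO\cup\Sigma_+$,
\begin{equation}\label{duhamel}
G=\cS F_0+\one_{\{t\ge\tb\}}\,g(t-\tb,\xb,v)
+\int_0^{\min\{t,\tb\}}q(t-s,x-sv,v)\,ds .
\end{equation}
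In particular, changing $F_0$, $g$, $q$ on null sets changes the right side of
\eqref{duhamel} only on a null subset of $\cO\cup\Sigma_+$.
\end{lemma}

\begin{proof}
For $(z,v)\in\R^6$ consider the line $\ell(t)=(t,z+tv,v)$, $0<t<\tau$, and let
$J=\{t:\ell(t)\in\cO\}$. For fixed $v$, the map $(t,x)\mapsto x-tv$ from
$(0,\tau)\times\partial\Omega$ to $\R^3$ has Jacobian $|v_\perp|$. Fubini's
theorem and the area formula therefore give, for Borel $h\ge0$,
\begin{equation}\label{area}
\begin{split}
\int_{\cO}h&=\int_{\R^6}\int_Jh(\ell(t))\,dt\,dz\,dv,\\
\int_{(0,\tau)\times\partial\Omega\times\R^3}h\,|v_\perp|\,dt\,dS\,dv
&=\int_{\R^6}\ \sum_{t:\,z+tv\in\partial\Omega}h(\ell(t))\,dz\,dv .
\end{split}
\end{equation}
Take $h=\one_{\{|v|\le N\}}$ and $h=\one_{\{v_\perp=0\}}$ in the second formula.
We see that almost every line meets the boundary finitely often, and always
transversally. Also $z\notin\partial\Omega$ for almost every line. For such a
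line, $J$ is a finite union of open intervals with disjoint closures. Each of
them begins at $0$ or on $\Sigma_-$, and ends at $\tau$ or on $\Sigma_+$.

By \eqref{area}, the identity \eqref{green} is the integral over $(z,v)$ of
\begin{equation}\label{oneD}
\int_J(G\chi'+q\chi)\,dt+\one_\Omega(z)F_0(z,v)\chi(0)
=\sum_{\ell(t)\in\Sigma_+}G\chi-\sum_{\ell(t)\in\Sigma_-}g\chi ,
\end{equation}
where $\chi=\varphi\circ\ell$ and $G,q,g$ are evaluated along $\ell$. On a fixed
line, \eqref{oneD} holds for all $\chi\in C_c^1([0,\tau))$ exactly when the
following is true on each interval of $J$. The function $G$ agrees almost
everywhere with the primitive of $q$ that starts from the value $F_0$ or $g$,
and $G$ at the exit point, if there is one, is the final value of this
primitive. This is \eqref{duhamel} along $\ell$. By \eqref{area}, it is true on
almost every line if and only if \eqref{duhamel} holds almost everywhere on
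$\cO\cup\Sigma_+$. Thus \eqref{duhamel} implies \eqref{green}.

Conversely, take $\varphi=\chi(t)\eta(x-tv,v)$ in \eqref{green} and let
$\eta\in C_c^1(\R^6)$ vary. This yields \eqref{oneD} on almost every line, first
for a countable $C^1$-dense family of $\chi$ and then for all $\chi$. Hence
\eqref{duhamel} holds. The last assertion follows because \eqref{green} does not
see null sets.
\end{proof}

Call $G$ a \emph{weak solution} of \eqref{boltzmann}, \eqref{bc} if
$|G|\le Ce^{-\alpha|v|^2}$ almost everywhere on $\cO\cup\Sigma_+$ for some
$C,\alpha>0$, and \eqref{green} holds with $g=\cR G$ and $q=Q(G,G)$. These two
functions are essentially bounded, by \eqref{domination} and the computation
\eqref{Qpointwise}. Moreover $\cR$ and $Q$ respect equality almost everywhere.
This follows from Fubini's theorem, since $(u,v)\mapsto(u',v')$ is a linear
isometry for each $\omega$.

\begin{corollary}\label{cor:weak}
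The solution $F$ of Theorem~\ref{thm:main} is a weak solution on
$[0,t_\infty]$. Every weak solution on this interval whose datum equals $F_0$
almost everywhere coincides with $F$ almost everywhere on $\cO\cup\Sigma_+$.
\end{corollary}

\begin{proof}
The first claim is Lemma~\ref{lem:transport}. Let $G$ be a weak solution. Set it
to zero where its Gaussian bound fails and on the rest of $D_{t_\infty}$. By
Lemma~\ref{lem:transport}, $G$ satisfies \eqref{mild} almost everywhere on
$\cO\cup\Sigma_+$, and the operators $\cB$ and $\cQ$ respect equality almost
everywhere on this set. So \eqref{est:B} and \eqref{est:Q} remain true when the
supremum in \eqref{norm} is replaced by the essential supremum over
$\cO\cup\Sigma_+$: apply them to representatives for which the two suprema
agree. The uniqueness step in the proof of Theorem~\ref{thm:main} now applies
to $F-G$ in this norm.
\end{proof}

\end{document}
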